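\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{bm}
\usepackage{enumerate}
\usepackage{hyperref}

\title{Uniform Martin's conjecture, locally, up to the jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\dom}{dom}
\newcommand{\rs}{\mathord{\upharpoonright}}
\renewcommand{\phi}{\varphi}
\newcommand{\NN}{\mathbb N}
\newcommand{\can}{{2^\NN}}
\newcommand{\ax}[1]{$\mathsf{#1}$}
\newcommand{\zero}{\underline0}

\begin{document}
\maketitle

\begin{abstract}
We show that a uniformly Turing invariant function $f$ on a single Turing degree is either continuous or satisfies $f(x)\ge_T x'$. More precisely, if $f$ is not constant, then one program computes $z$ from $f(z)$ throughout the degree, and unless $f(x)\ge_T x'$, one program computes $f(z)$ from $z$ and any value of $f$. Nothing is assumed about the degree or about the definability of $f$. This strengthens Bard's theorem that $f$ is constant or $f(x)\ge_T x$, and it extends the local Lachlan theorem of Bard and Lutz from c.e.\ operators to arbitrary functions. Thus the first step of part II of uniform Martin's conjecture is a local phenomenon. Bard asked whether all of part II is. We show that, in a precise sense, it is not: the second step already fails to be local, and so do linearity, well-foundedness and the successor clause.
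\end{abstract}

\section{Introduction to Martin's conjecture and its local forms}

Computability theory has many methods for building Turing degrees with prescribed properties. Very few of them relativize in a way that depends only on the degree of the oracle. Those that are known to do so yield, for all sufficiently complex oracles, a constant, the identity, or a transfinite iterate of the Turing jump. Martin's conjecture predicts that there is nothing else.

We call the elements of $\can$ reals and identify them with subsets of $\NN$. Boldface letters denote Turing degrees, viewed as sets of reals, and $x$ is always an element of $\bm x$. We write $\phi_i^x$ for the $i$-th partial function computable in $x$, and $x'=\{k\mid\phi_k^x(k)\text{ halts}\}$. We say that $y\le_T x$ \textbf{via} $i$ if $y=\phi_i^x$, and that $x\equiv_T y$ \textbf{via} $(i,j)$ if $y=\phi_i^x$ and $x=\phi_j^y$.

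Let $A\subseteq\can$. A function $f:A\to\can$ is \textbf{Turing invariant} if it sends Turing equivalent reals to Turing equivalent reals. It is \textbf{uniformly Turing invariant} (\textbf{UTI}) if some $u:\NN^2\to\NN^2$, called a \textbf{uniformity function}, satisfies
\[
x\equiv_T y\text{ via }(i,j)\implies f(x)\equiv_T f(y)\text{ via }u(i,j)
\]
for all $x,y\in A$. A \textbf{cone} is a set of the form $\{x\mid x\ge_T r\}$. Turing Determinacy (\ax{TD}) says that every set of Turing degrees contains or omits a cone. It is a consequence of the Axiom of Determinacy (\ax{AD}) \cite{martin}.

\begin{conj}[Martin]
Assume \ax{ZF+DC+AD}, and compare Turing invariant functions on $\can$ by setting $f\le_M g$ when $f(x)\le_T g(x)$ on a cone.
\begin{enumerate}[\upshape I.]
\item Every such function is constant in degree on a cone or $\le_M$-above the identity.
\item Those above the identity are prewellordered by $\le_M$, and the successor of $f$ is $x\mapsto f(x)'$.
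\end{enumerate}
\end{conj}

For UTI functions, Steel \cite{steel} proved part II and Slaman and Steel \cite{ss} proved part I. Before that, Lachlan \cite{lachlan} had shown that no uniformly invariant c.e.\ operator lies strictly between the identity and the jump on a cone. Becker \cite{becker} and Kihara and Montalb\'an \cite{km} later related UTI functions to pointclasses and Wadge degrees. See \cite{mss} for a survey.

All these proofs use games and concern a whole cone. Bard discovered that part I for UTI functions can be seen inside one degree.

\begin{thm}[Bard \cite{bard}]\label{bard}
A UTI function $f:\bm x\to\can$ is constant or satisfies $f(x)\ge_T x$.
\end{thm}

He asked whether part II has a local explanation as well. The closest result we know of is due to Bard and Lutz (see \cite{bardthesis,lutz}). They localized Lachlan's theorem: a c.e.\ operator that is UTI and non-constant on a degree $\bm x\ge\bm0'$ takes its values there in $\bm x$ or in $\bm x'$. The idea of distinguishing cases according to whether the operator is continuous on $\bm x$ is theirs. In another direction, Nakid Cordero \cite{nakid} found the analogue of Theorem~\ref{bard} for the enumeration degrees.

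We prove the continuity dichotomy for all UTI functions on all degrees (Theorem~\ref{main}), and then show that no such local result exists at the next level (Theorem~\ref{nonlocal}).

\section{The first step of part II, from local to global}

The first thing that part II asserts is that no function lies strictly between the identity and the jump. Here is the global statement that our local analysis yields.

\begin{thm}\label{global}
Assume \ax{ZF+DC+TD}, and let $f$ be UTI on a cone. Then there is a cone $C$ for which one of the following holds:
\begin{enumerate}[\upshape(1)]
\item $f$ is constant on $C$;
\item there are $d,e\in\NN$ and a real $r$ such that $z=\phi_d^{f(z)}$, $f(z)=\phi_e^{z\oplus r}$ and $f(z)\equiv_T z$ for all $z\in C$;
\item $f(z)\ge_T z'$ for all $z\in C$.
\end{enumerate}
\end{thm}

Under \ax{AD} and at the level of degrees, this trichotomy is contained in \cite{steel,ss}. Our point is that it comes from the following theorem of \ax{ZF}, which is our main result. A degree carries the topology that it inherits from $\can$.

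\begin{thm}\label{main}
Let $\bm x$ be any Turing degree, and let $f:\bm x\to\can$ be UTI and not constant.
\begin{enumerate}[\upshape(a)]
\item There is $d$ such that $z\le_T f(z)$ via $d$ for all $z\in\bm x$.
\item Either $f(x)\ge_T x'$, or there is $e$ such that
\[
f(z)\le_T z\oplus f(w)\text{ via }e\qquad\text{for all }z,w\in\bm x.
\]
\end{enumerate}
The indices $d$ and $e$ depend only on a uniformity function for $f$. In particular, every discontinuous UTI function on $\bm x$ satisfies $f(x)\ge_T x'$.
\end{thm}

Part (a) is a uniform version of Theorem~\ref{bard}, and the main content is in part (b). The two parts together say that a non-constant UTI function which does not compute the jump is the identity up to a change of coordinates, and that any one of its values computes this change. The jump is itself UTI and discontinuous on every degree, so the bound $x'$ is optimal. The reduction of $x'$ to $f(x)$ is not claimed to be uniform.

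A parameter is unavoidable in (b), because $z\mapsto z\oplus r$ is UTI for every $r$. To pass to a cone we need a parameter that involves no choice of an element of $\bm x$. For $f:\bm x\to\can$, let
\[
c_0(f)=\bigl\{(\sigma,\tau)\in(2^{<\NN})^2\bigm|\forall z\in\bm x\,\bigl(\sigma\prec z\implies\tau\prec f(z)\bigr)\bigr\},
\]
coded as a real. If $f$ is continuous, then a fixed program computes $f(z)$ from $z\oplus c_0(f)$: it searches for longer and longer $\tau$ such that $(\sigma,\tau)\in c_0(f)$ for some $\sigma\prec z$. Hence Theorem~\ref{main} gives the following.

\begin{coroll}\label{canonical}
If $f:\bm x\to\can$ is UTI and $c_0(f)\le_T x$, then $f$ is constant, or $f(x)\equiv_T x$, or $f(x)\ge_T x'$.
\end{coroll}

Determinacy is now needed only to fix one alternative on a cone and to stabilize the parameter. The latter is done by a well-known fact \cite{ss,bard}, proved by applying \ax{TD} to each digit and intersecting countably many cones.

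\begin{fact}\label{const}
Assume \ax{ZF+DC+TD}. Every function from a cone of Turing degrees to $\can$ is constant on a smaller cone.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{global}]
By \ax{TD}, there is a cone on which $f\rs\bm x$ is always constant, or always continuous and non-constant, or always discontinuous. In the first case Fact~\ref{const} gives (1). In the third, Theorem~\ref{main} gives (3). In the second, Fact~\ref{const} gives a real $r$ such that $c_0(f\rs\bm x)=r$ on a smaller cone, which we may take to lie above $r$. On that cone a fixed program computes $f(z)$ from $z\oplus r$. The index $d$ of Theorem~\ref{main}(a) is the same for all degrees in the cone, so (2) holds.
\end{proof}

\section{The proof}

Fix a non-constant UTI function $f:\bm x\to\can$. We write $\zero$ for the real $000\dots$, and we denote concatenation by juxtaposition. For a Turing functional $\Psi$ and a string $\tau$, the expression $\Psi(y)\succeq\tau$ means that $\Psi$ with oracle $y$ halts with output $\tau(i)$ on each input $i<|\tau|$. It does not require $\Psi(y)$ to be total.

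\begin{defi}
A \textbf{move} is a partial function $g$ from $\can$ to $\can$ for which there is a pair $(i,j)$ such that $z\equiv_T g(z)$ via $(i,j)$ for all $z\in\dom g$. A sequence of moves $(g_k)_k$ is \textbf{computable} if such a pair for $g_k$ can be computed from $k$. A Turing functional $\Psi$ \textbf{lifts} $g$ if $\Psi(f(z))=f(g(z))$ for all $z\in\bm x\cap\dom g$.
\end{defi}

A uniformity function provides a lift for every move. The next lemma restates Bard's observation \cite{bard} that uniformity functions can be made computable.

\begin{lem}\label{lift}
For every computable sequence of moves $(g_k)_k$, there is a computable sequence of functionals whose $k$-th term lifts $g_k$.
\end{lem}

\begin{proof}
The map $G:0^k1z\mapsto0^k1g_k(z)$ is a single move. The maps $P_0:z\mapsto0z$ and $P_1:z\mapsto1z$ and their inverses are moves too. We have
\[
g_k=P_1^{-1}\circ P_0^{-k}\circ G\circ P_0^k\circ P_1,
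\]
and if we start in $\bm x\cap\dom g_k$, every intermediate real is in $\bm x$. Fix lifts of these five moves and compose them in the same order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
We first check that $f$ is injective. Suppose that $f(z)=f(w)$ with $z\ne w$, and let $v\in\bm x$ be different from $z$. The map with domain $\{z,w\}$ that fixes $z$ and sends $w$ to $v$ is a move, since in each direction one digit of the oracle tells the two cases apart. If $\Psi$ lifts it, then
\[
f(v)=\Psi(f(w))=\Psi(f(z))=f(z).
\]
So $f$ is constant, contrary to our assumption.

For $n\in\NN$ and $b\in\{0,1\}$, let $g_{n,b}(z)$ be the result of flipping digit $n+1$ of $z$ if $z(n)=b$, and let it be $z$ otherwise. These involutions form a computable sequence of moves. By injectivity,
\[
z(n)=b\iff f(g_{n,b}(z))\ne f(z).
\]
By Lemma~\ref{lift}, from $f(z)$ we can compute $f(g_{n,0}(z))$ and $f(g_{n,1}(z))$, uniformly in $n$ and $z$. To find $z(n)$, wait until one of them differs from $f(z)$.
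\end{proof}

We turn to (b), and \emph{assume for the rest of the section that $f(x)\not\ge_T x'$}. Let $h_k(a)\in\NN\cup\{\infty\}$ be the number of steps that $\phi_k^a(k)$ takes to halt. As usual, a computation of $s$ steps reads only $a\rs s$. For $a\in\bm x$, put
\[
F(a)=f(a\oplus\zero).
\]

The standard way to compute the jump from a discontinuity is Grilliot's trick \cite{grilliot}: follow a point of discontinuity until a computation halts, then switch to a nearby point where the function has a distant value. For a c.e.\ operator one can search for the nearby points, but for an arbitrary $f$ there is no effective way to produce them. We therefore use the trick only on two explicit sequences.

\begin{lem}\label{cluster}
For all $a,b\in\bm x$ and $M\in\NN$, there is $t\ge M$ such that both
\[
f(a\oplus0^t1b)\rs M=F(a)\rs M\qquad\text{and}\qquad f(b\oplus0^t1a)\rs M=F(b)\rs M.
\]
\end{lem}

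\begin{proof}
Let $t_k=M+h_k(x)$, and put $p_k=a\oplus0^{t_k}1b$ and $q_k=b\oplus0^{t_k}1a$, where the right halves are $\zero$ if $t_k=\infty$. These reals are computable from $x$ uniformly in $k$, and their left halves compute $x$ by programs that do not depend on $k$. So the one-point maps $x\mapsto p_k$ and $x\mapsto q_k$ form computable sequences of moves. By Lemma~\ref{lift}, $f(p_k)$ and $f(q_k)$ are computable from $f(x)$ uniformly in $k$. If there were no $t$ as required, we would have
\[
k\notin x'\iff f(p_k)\rs M=F(a)\rs M\ \text{ and }\ f(q_k)\rs M=F(b)\rs M,
\]
and hence $x'\le_T f(x)$.
\end{proof}

The key step is a family of moves that allows the nearby point to be chosen \emph{after} the computation has halted. Define $D_k$ on reals of the following two forms:
\begin{align*}
D_k(a\oplus\zero)&=a\oplus\zero &&\text{if }h_k(a)=\infty,\\
D_k(a\oplus0^t1b)&=b\oplus0^t1a &&\text{if }h_k(a)=s\le t\text{ and }a\rs s=b\rs s.
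\end{align*}

\begin{lem}\label{swap}
$(D_k)_k$ is a computable sequence of moves.
\end{lem}

\begin{proof}
In the second line $h_k(b)=s$ as well. Thus $D_k$ is an involution of its domain, and it suffices to compute it in one direction. Given $a\oplus v\in\dom D_k$, we find digit $i$ of each half of the output as follows. Run $\phi_k^a(k)$ for $i$ steps.

If it has not halted, output $a(i)$ on the left and $0$ on the right. This is correct for an input of the first form. For an input of the second form it is correct because $i<s\le t$.

If it has halted, the input has the second form. Search for the first $1$ in $v$, which gives $t$ and $b$, and read off the answer.
\end{proof}

Fix a computable sequence $(\Psi_k)_k$ of lifts of the $D_k$. When $k\in a'$, the real $a\oplus\zero$ is outside the domain of $D_k$, so the definition of a lift says nothing about $\Psi_k(F(a))$. Nevertheless, any output of this computation is valid on a whole neighborhood of $a$.

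\begin{lem}\label{sound}
Let $a\in\bm x$, and suppose that $h_k(a)=s<\infty$ and $\Psi_k(F(a))\succeq\tau$. Then $\tau\prec F(b)$ for every $b\in\bm x$ with $b\rs s=a\rs s$.
\end{lem}

\begin{proof}
Let $M$ exceed $s$, $|\tau|$ and the use of the computations $\Psi_k(F(a))\succeq\tau$. Take $t\ge M$ from Lemma~\ref{cluster}. Its first equality gives $\Psi_k(f(a\oplus0^t1b))\succeq\tau$. Now $a\oplus0^t1b$ belongs to $\bm x\cap\dom D_k$, so
\[
\Psi_k(f(a\oplus0^t1b))=f(b\oplus0^t1a).
\]
By the second equality, this real agrees with $F(b)$ below $M$. Hence $\tau\prec F(b)$.
\end{proof}

That there are enough such outputs follows from an argument familiar from the continuity theorems for effective operations, such as \cite{kls}.

\begin{lem}\label{complete}
If $a\in\bm x$ and $\tau\prec F(a)$, then $\Psi_k(F(a))\succeq\tau$ for some $k\in a'$.
\end{lem}

\begin{proof}
The set $V=\{k\mid\Psi_k(F(a))\succeq\tau\}$ is c.e.\ in $F(a)$. It contains every $k\notin a'$, because for such $k$ the move $D_k$ fixes $a\oplus\zero$. If $V$ were disjoint from $a'$, then $a'$ would be co-c.e.\ in $F(a)$. It is also c.e.\ in $F(a)$, since $a\le_T F(a)$ by part (a). We would get $x'\equiv_T a'\le_T F(a)\equiv_T f(x)$.
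\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
By Lemmas~\ref{sound} and~\ref{complete}, $F$ is continuous on $\bm x$.

Let $z,w\in\bm x$, and let $z_n$ be the string $z\rs n$ followed by $w$. The maps $v\mapsto(\sigma v)\oplus\zero$, for $\sigma\in2^{<\NN}$, form a computable sequence of moves. So $F(z_n)$ is computable from $z\oplus f(w)$, uniformly in $n$, $z$ and $w$. To compute $F(z)\rs m$, search for $n$, $k$ and $\tau\in2^m$ such that
\[
h_k(z)\le n\qquad\text{and}\qquad\Psi_k(F(z_n))\succeq\tau,
\]
and output $\tau$.

Any output is correct. Indeed, if $s=h_k(z)\le n$, then $z_n\rs s=z\rs s$ and $h_k(z_n)=s$, so Lemma~\ref{sound} applies with $a=z_n$ and $b=z$.

The search also terminates. Lemma~\ref{complete} gives $k\in z'$ with $\Psi_k(F(z))\succeq F(z)\rs m$. By continuity $F(z_n)$ converges to $F(z)$, so the same holds with oracle $F(z_n)$ for all large $n$.

Finally, a lift of the move $v\oplus\zero\mapsto v$ computes $f(z)$ from $F(z)$. This program, like the one in part (a), uses only lifts of moves that were chosen independently of $f$ and $\bm x$. Hence $d$ and $e$ depend only on the uniformity function.
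\end{proof}

\section{Applications}

\subsection{Comparing Turing degrees through UTI functions}

By Theorem~\ref{bard}, a non-constant UTI function from $\bm x$ to $\bm y$ exists exactly when $\bm x\le\bm y$. Bard used this to characterize $\le_T$ by embeddings between degrees viewed as structures. We can now say when such a function is essentially unique, and the answer characterizes the jump.

\begin{coroll}
Let $\bm x\le\bm y$ and $y\in\bm y$. The following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $\bm x'\not\le\bm y$;
\item for any two non-constant UTI functions $f,g:\bm x\to\bm y$, there is $e$ such that $g(z)\le_T f(z)\oplus y$ via $e$ for all $z\in\bm x$;
\item every UTI function from $\bm x$ to $\bm y$ is continuous.
\end{enumerate}
Thus $\bm x'$ is the least degree that receives a discontinuous UTI function from $\bm x$.
\end{coroll}

\begin{proof}
(1)$\implies$(2): compute $z$ from $f(z)$ by Theorem~\ref{main}(a), compute the fixed real $g(x)$ from $y$, and then compute $g(z)$ by Theorem~\ref{main}(b).

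(2)$\implies$(3): take $f(z)=z\oplus y$.

(3)$\implies$(1): if $\bm x'\le\bm y$, then $z\mapsto z'\oplus y$ is a UTI function from $\bm x$ to $\bm y$. It is discontinuous at $x\oplus\zero$, because one digit of $(a\oplus b)'$ tells whether $b=\zero$.
\end{proof}

In particular, every non-constant UTI function from a degree $\bm x$ to itself is an $x$-computable homeomorphism onto its range.

\subsection{Lachlan's theorem beyond c.e.\ operators}

If $f$ has a simple definition, the parameter $c_0(f)$ can be replaced by a fixed real. For a c.e.\ operator that is continuous on $\bm x$, we have $n\notin f(z)$ exactly when some $\sigma\prec z$ has no extension that enumerates $n$. Then $f(x)\le_T x\oplus0'$, and Theorem~\ref{main} gives back the theorem of Bard and Lutz. It also applies one level higher.

\begin{coroll}
Let $f:\bm x\to\can$ be UTI, and suppose that ``$n\in f(z)$'' is defined on $\bm x$ by a parameter-free $\Sigma^0_2$ formula. Then $f(x)\le_T x\oplus0'''$ or $f(x)\ge_T x'$.

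In particular, if $\bm x\ge\bm0'''$ and one program computes $f(z)$ from $z'$ for all $z\in\bm x$, then $f$ is constant, or $f(x)\equiv_T x$, or $f(x)\equiv_T x'$.
\end{coroll}

\begin{proof}
By Theorem~\ref{main} we may assume that $f$ is continuous. Take uniformly computable binary trees $T_{n,i}$ such that, for $z\in\bm x$, we have $n\in f(z)$ iff $z$ is a path through some $T_{n,i}$. Define
\begin{align*}
S_n&=\{\sigma\mid\text{for some $i$, all extensions of $\sigma$ are in }T_{n,i}\},\\
Z_n&=\{\sigma\mid\sigma\text{ has no extension in }S_n\},\\
O_n&=\{\sigma\mid\sigma\text{ has no extension in }Z_n\}.
\end{align*}
These sets are uniformly computable in $0'''$. The sets $Z_n$ and $O_n$ are disjoint and closed under extension. Let $\sigma\prec x$ be so long that $f(z)(n)=f(x)(n)$ for all $z\in\bm x$ extending $\sigma$.

If $f(x)(n)=0$, then $\sigma\in Z_n$, since every string has an extension in $\bm x$.

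If $f(x)(n)=1$, then $\sigma\in O_n$. Otherwise, take $\rho_0\in Z_n$ extending $\sigma$, and let $\rho_{i+1}$ be the first extension of $\rho_i\,x(i)$ that is not in $T_{n,i}$. It exists because $\rho_0\in Z_n$. The real $z=\bigcup_i\rho_i$ is computable from $x$, and it computes $x$ by retracing the construction. So $z\in\bm x$, $\sigma\prec z$ and $f(z)(n)=0$, a contradiction.

Hence $x\oplus0'''$ finds $f(x)(n)$ by searching for an initial segment of $x$ in $Z_n\cup O_n$. The last assertion follows from this and Theorem~\ref{main}(a).
\end{proof}

\section{The rest of part II, locally?}

One would like to continue Corollary~\ref{canonical} through the whole jump hierarchy. The next step would be to find a parameter $c_1(f)$ such that $f(x)\le_T x'$ or $f(x)\ge_T x''$ whenever $c_1(f)\le_T x$. We show that there is no such parameter, however complicated its definition may be.

\begin{defi}
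Fix a countable index set. A \textbf{family on} $\bm x$ is a family of UTI functions from $\bm x$ to $\can$ with that index set. A property of families is \textbf{local} if there is a function $c$ from families to $\can$ such that, for all $\bm x$ in some cone, every family $\vec f$ on $\bm x$ with $c(\vec f)\le_T x$ has the property.
\end{defi}

The real $c(\vec f)$ can record the answers to any countable list of questions about $\bm x$ and $\vec f$. Given functions that are UTI on a cone, Fact~\ref{const} makes these answers constant on a cone, so their restrictions to high enough degrees have every local property. This is the pattern of the passage from local to global in \cite{bard} and in Theorem~\ref{global}. The conclusions of Theorem~\ref{bard} and Corollary~\ref{canonical} are local, with $c$ constant and $c=c_0$ respectively.

Let $\mathcal R$ be the set of computable subsets of $\NN$.

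\begin{thm}\label{nonlocal}
Assume \ax{ZF+DC+AD}, and let $c$ be any function from $\mathcal R$-indexed families to $\can$. Then for all $\bm x$ in a cone there is a family $\vec f=(f_S)_{S\in\mathcal R}$ on $\bm x$ such that $c(\vec f)\le_T x$ and, for all $S,S'\in\mathcal R$,
\begin{enumerate}[\upshape(i)]
\item $f_S(x)$ computes $x'$ and is Turing incomparable with $x''$;
\item $f_S(x)\le_T f_{S'}(x)$ if and only if $S\subseteq S'$;
\item $f_\NN(x)\le_T f_\emptyset(x)'$.
\end{enumerate}
\end{thm}

\begin{coroll}
Assume \ax{ZF+DC+AD}. None of the following properties of non-constant UTI functions is local:
\begin{enumerate}[\upshape(1)]
\item $f(x)\le_T x'$ or $f(x)\ge_T x''$;
\item $f(x)$ and $g(x)$ are Turing comparable;
\item the sequence $(f_n(x))_n$ is not strictly $\le_T$-decreasing;
\item it is not the case that $f(x)<_T g(x)<_T f(x)'$.
\end{enumerate}
\end{coroll}

\begin{proof}
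Apply the theorem to the proposed parameter, evaluated respectively at $f_\emptyset$, at $(f_{\{0\}},f_{\{1\}})$, at $(f_{[n,\infty)})_n$ and at $(f_\emptyset,f_{\{0\}})$.
\end{proof}

By Steel's theorem, all four properties hold on a cone for globally defined UTI functions above the identity. So, for this notion of locality, the answer to Bard's question is positive for the first step of part II and negative for each of its three clauses.

The proof of Theorem~\ref{nonlocal} uses \ax{AD} only through \ax{TD} and the Baire property of all sets of reals \cite[Chapter 33]{jech}. We attach to each degree, without choosing an element of it, a Polish space of families. We then show that a generic family satisfies (i)--(iii), and that $c$ is generically constant.

For $\gamma=(i,j)\in\NN^2$, let $\gamma z$ be the real $y$ such that $z\equiv_T y$ via $(i,j)$, if there is one. Let $W$ be the set of finite words over $\NN^2$, with empty word $\varepsilon$. For $\beta=\gamma_1\dots\gamma_m\in W$, put $\beta z=\gamma_1(\dots(\gamma_mz))$ when every step is defined. Given $\alpha\in W$ and $z\in\bm x$, write $\alpha=\alpha_0\beta$, where $\beta$ is the longest final segment of $\alpha$ such that $\beta z$ is defined, and set
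\[
[\alpha,z]=(\alpha_0,\beta z),\qquad Q_{\bm x}=\{[\alpha,z]\mid\alpha\in W,\ z\in\bm x\}.
\]
By construction,
\begin{equation}\label{shift}
[\alpha,\gamma z]=[\alpha\gamma,z]\qquad\text{whenever $\gamma z$ is defined.}
\end{equation}
It follows that $Q_{\bm x}=\{[\alpha,x]\mid\alpha\in W\}$ for every $x\in\bm x$. It also follows that $[\alpha,x]=[\alpha',x]$ iff there are factorizations $\alpha=\alpha_0\beta$ and $\alpha'=\alpha_0\beta'$ with $\beta x$ and $\beta'x$ defined and equal. Therefore
\begin{equation}\label{complexity}
\{(\alpha,\alpha')\mid[\alpha,x]\ne[\alpha',x]\}\text{ is $\Sigma^0_2(x)$, and so it is c.e.\ in }x'.
\end{equation}

Let $Y$ be the countable set of functions $y:\NN\cup\{\infty\}\to\{0,1\}$ with $y(\infty)=\lim_t y(t)$, and give it the discrete topology. Our space is the product
\[
X_{\bm x}=Y^{\NN\times Q_{\bm x}},
\]
which is homeomorphic to $\NN^\NN$. A \textbf{condition} is a finite partial function $p$ from $\NN\times Q_{\bm x}$ to $Y$, and $N_p$ is the basic open set of its total extensions. Identify $\NN\times W\times(\NN\cup\{\infty\})$ computably with $\NN$. For $G\in X_{\bm x}$, $S\in\mathcal R$ and $z\in\bm x$, define
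\[
f^G_S(z)(n,\alpha,t)=
\begin{cases}
G(n,[\alpha,z])(t)&\text{if $t<\infty$ or $n\in S$,}\\
0&\text{otherwise.}
\end{cases}
\]
By \eqref{shift}, $f^G_S(\gamma z)(n,\alpha,t)=f^G_S(z)(n,\alpha\gamma,t)$ whenever $\gamma z$ is defined. The same applies to the reversed pair, which leads from $\gamma z$ back to $z$. So $f^G_S$ is UTI, and $\vec f^{\,G}=(f^G_S)_{S\in\mathcal R}$ is a family on $\bm x$. For fixed $S$ and $x$, the map $G\mapsto f^G_S(x)$ is continuous.

\begin{lem}\label{generic}
For every degree $\bm x$, the family $\vec f^{\,G}$ satisfies \textup{(i)--(iii)} for comeager many $G\in X_{\bm x}$.
\end{lem}

\begin{proof}
Fix $x\in\bm x$. For every $G$, clause (iii) holds by the limit lemma, and $S\subseteq S'$ implies $f^G_S(x)\le_T f^G_{S'}(x)$. It is thus enough to show that each of the following four statements holds for comeager many $G$.

\smallskip\noindent\emph{1. $x'\le_T f^G_\emptyset(x)$.}
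For each string $\sigma$ and bit $b$, the set of $G$ such that $G(0,(\varepsilon,z))(0)=b$ for some $z\in\bm x$ extending $\sigma$ is open and dense. If $G$ is in all these sets, then $f^G_\emptyset$ is discontinuous, and Theorem~\ref{main} applies.

\smallskip\noindent\emph{2. $f^G_\emptyset(x)\not\le_T x''$.}
The map $G\mapsto f^G_\emptyset(x)$ is injective, so only countably many $G$ are exceptions.

\smallskip\noindent\emph{3. $x''\not\le_T f^G_\NN(x)$.}
Fix an index $e$ and a condition $p$, say with value $y_l$ at $(n_l,[\alpha_l,x])$ for $l<L$. We find a nonempty open subset of $N_p$ on which $e$ is not a reduction. Let $T$ be the set of strings $\sigma$ such that $\sigma\prec f^G_\NN(x)$ for some $G\in N_p$. Every finite partial function from $\NN\cup\{\infty\}$ to $\{0,1\}$ extends to an element of $Y$. Hence $\sigma\in T$ iff the following hold at all positions where $\sigma$ is defined:
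\begin{align*}
\sigma(n,\alpha,t)\ne\sigma(n,\alpha',t)&\implies[\alpha,x]\ne[\alpha',x],\\
\sigma(n_l,\alpha,t)\ne y_l(t)&\implies[\alpha,x]\ne[\alpha_l,x].
\end{align*}
By \eqref{complexity}, $T$ is c.e.\ in $x'$. If $\phi_e^\sigma(i)$ halts with a value other than $x''(i)$ for some $i$ and some $\sigma\in T$, then the $G\in N_p$ with $\sigma\prec f^G_\NN(x)$ form the required open set. Otherwise there is an $i$ such that $\phi_e^\sigma(i)$ halts for no $\sigma\in T$, for if there were none, $x'$ would compute $x''$ by searching through $T$. In this case $N_p$ itself is as required.

\smallskip\noindent\emph{4. $f^G_{\{n\}}(x)\not\le_T f^G_{\NN\setminus\{n\}}(x)$ for every $n$.}
Fix $n$, $e$ and $p$, and choose $\alpha$ with $(n,[\alpha,x])\notin\dom p$. Consider the computation of program $e$ on input $(n,\alpha,\infty)$ with oracle $f^G_{\NN\setminus\{n\}}(x)$. If it diverges for all $G\in N_p$, then $e$ fails on $N_p$. Otherwise, take $G\in N_p$ for which it halts. Let $t_0$ exceed every finite $t$ that occurs in a queried position. Change $G(n,[\alpha,x])(t)$, for all $t\ge t_0$ including $\infty$, to one fixed bit different from the output. The computation is unaffected, because the oracle is $0$ at all positions $(n,\alpha',\infty)$. So $e$ gives a wrong answer at the new point of $N_p$, and by continuity it does so on a neighborhood of that point.
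\end{proof}

It remains to control $c$. We use a finite support argument of the kind that occurs in symmetric models of set theory. A \textbf{transversal} of a family of sets is a set that meets all of its members.

\begin{lem}\label{transversal}
Let $\mathcal F$ be a nonempty family of finite sets that has a finite transversal. Then the union of its transversals of minimum size is finite and nonempty.
\end{lem}

\begin{proof}
Let $m\ge1$ be the minimum size. For $j\le m$, we construct a finite collection $\mathcal H_j$ of $j$-element sets such that every transversal of size $m$ includes a member of $\mathcal H_j$. Start with $\mathcal H_0=\{\emptyset\}$. If $j<m$, then each $H\in\mathcal H_j$ is disjoint from some $E_H\in\mathcal F$, and we let $\mathcal H_{j+1}$ consist of the sets $H\cup\{a\}$ with $H\in\mathcal H_j$ and $a\in E_H$. All transversals of size $m$ then belong to $\mathcal H_m$.
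\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonlocal}]
For a degree $\bm x$, $i\in\NN$ and $b\in\{0,1\}$, let $\mathcal F_{i,b}$ be the family of domains of those conditions $p$ such that $c(\vec f^{\,G})(i)=b$ for comeager many $G\in N_p$. Call $\bm x$ \emph{bad} if, for some $i$, both $\mathcal F_{i,0}$ and $\mathcal F_{i,1}$ are nonempty.

Suppose that $\bm x$ is bad, and take the least such $i$. Conditions with disjoint domains have a common extension. So, by the Baire category theorem, every member of $\mathcal F_{i,0}$ is a transversal of $\mathcal F_{i,1}$. Lemma~\ref{transversal}, applied to $\mathcal F_{i,1}$, now defines a finite nonempty subset of
\[
\NN\times Q_{\bm x}\subseteq\NN\times W\times\bm x.
\]
Let $s(\bm x)$ be the lexicographically least real that occurs as a third coordinate in this set. Then $s(\bm x)\in\bm x$, and we have defined $s(\bm x)$ from $c$ and $\bm x$ alone. Such a function $s$ cannot be constant on a cone. By Fact~\ref{const} the bad degrees contain no cone, so by \ax{TD} there is a cone without bad degrees.

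Let $\bm x$ be in this cone. For each $i$, one of $\mathcal F_{i,0}$ and $\mathcal F_{i,1}$ is empty, so by the Baire property the digit $c(\vec f^{\,G})(i)$ is constant on a comeager set. Hence there is a unique real $r(\bm x)$ such that $c(\vec f^{\,G})=r(\bm x)$ for comeager many $G$. By Fact~\ref{const} again, $r(\bm x)$ has a constant value $r$ on a smaller cone. For any $\bm x$ in that cone which computes $r$, choose $G$ such that $c(\vec f^{\,G})=r$ and the conclusion of Lemma~\ref{generic} holds. The family $\vec f^{\,G}$ is as required.
\end{proof}

The functions just constructed take values that are incomparable with $x''$. This leaves one weaker form of the second step undecided.

\begin{question}
Assume \ax{ZF+DC+AD}. Is the property ``$f(x)$ is not strictly between $x'$ and $x''$'' local?
\end{question}

\begin{thebibliography}{MSS11}

\bibitem[Bar20]{bard}
V.~Bard, \emph{Uniform Martin's conjecture, locally}, Proc. Amer. Math. Soc. 148 (2020), 5369--5380. arXiv:1907.10766.

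\bibitem[BarTh]{bardthesis}
V.~Bard, \emph{Uniform Martin's conjecture, locally}, PhD thesis, Universit\`a degli Studi di Torino.

\bibitem[Bec88]{becker}
H.~Becker, \emph{A characterization of jump operators}, J. Symbolic Logic 53 (1988), 708--728.

\bibitem[Gri71]{grilliot}
T.~J. Grilliot, \emph{On effectively discontinuous type-2 objects}, J. Symbolic Logic 36 (1971), 245--248.

\bibitem[Jec03]{jech}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem[KM18]{km}
T.~Kihara and A.~Montalb\'an, \emph{The uniform Martin's conjecture for many-one degrees}, Trans. Amer. Math. Soc. 370 (2018), 9025--9044.

\bibitem[KLS59]{kls}
G.~Kreisel, D.~Lacombe and J.~R. Shoenfield, \emph{Partial recursive functionals and effective operations}, in: Constructivity in Mathematics, North-Holland, 1959, 290--297.

\bibitem[Lac75]{lachlan}
A.~H. Lachlan, \emph{Uniform enumeration operations}, J. Symbolic Logic 40 (1975), 401--409.

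\bibitem[Lut21]{lutz}
P.~Lutz, \emph{Results on Martin's conjecture}, PhD thesis, University of California, Berkeley, 2021.

\bibitem[MSS11]{mss}
A.~Marks, T.~A. Slaman and J.~R. Steel, \emph{Martin's conjecture, arithmetic equivalence, and countable Borel equivalence relations}, arXiv:1109.1875.

\bibitem[Mar68]{martin}
D.~A. Martin, \emph{The axiom of determinateness and reduction principles in the analytical hierarchy}, Bull. Amer. Math. Soc. 74 (1968), 687--689.

\bibitem[Nak25]{nakid}
A.~Nakid Cordero, \emph{Martin's conjecture in the enumeration degrees}, arXiv:2510.19147.

\bibitem[SS88]{ss}
T.~A. Slaman and J.~R. Steel, \emph{Definable functions on degrees}, in: Cabal Seminar 81--85, Lecture Notes in Math. 1333, Springer, 1988, 37--55.

\bibitem[Ste82]{steel}
J.~R. Steel, \emph{A classification of jump operators}, J. Symbolic Logic 47 (1982), 347--358.

\end{thebibliography}
\end{document}
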